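\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\PItwo{P$_{\mbox{\rm\tiny I}}^2$}
\def\PItwone{P$_{\mbox{\rm\tiny I}}^{(2,1)}$}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[On the Dubrovin--Kapaev equation]
{On the Dubrovin--Kapaev theorem: isomonodromy and movable
branch points from the spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dubrovin and Kapaev that the
fourth order ODE for the poles of solutions to \PItwo\
1)~describes the isomonodromic deformations of a polynomial
$2\times2$ linear system, and 2)~has movable branch points.
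The first property is reduced to one division of polynomials.
The second one follows from the Cauchy existence theorem once the local
parameter at infinity of the spectral curve is taken as the independent
variable. The whole 4-parameter family of convergent Puiseux series is
obtained without a recursion and without checking resonances.
\end{abstract}
\maketitle

\section{Introduction}

Equations of isomonodromic deformations are usually expected to have no
movable branch points. B.~Dubrovin and A.~Kapaev \cite{DK} found a
counterexample in the equation
\begin{equation}\label{PI21}
a''''+120(a')^3a''-120ta'a''-\tfrac{200}{3}(a')^2
-\tfrac{40}{3}aa''+\tfrac{200}{9}t=0,\qquad (\ )'=\frac{d}{dt},
\end{equation}
which they call \PItwone. It had been met earlier by S.~Shimomura
\cite{Sh1} as the equation for the pole loci of a degenerate Garnier system.
The linear system whose monodromy it preserves is
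\begin{equation}\label{main}
Z_\lambda=\cA Z,\qquad
\cA=\begin{pmatrix}
-\frac3{20}a''&
\frac1{30}\lambda^4+\alpha_3\lambda^3+\alpha_2\lambda^2+\alpha_1\lambda+\alpha_0\\[1mm]
\frac1{30}\lambda-\alpha_3&\frac3{20}a''
\end{pmatrix}.
\end{equation}
The purpose of this note is to prove both the isomonodromy property and the
branching by an argument that can be followed by hand. We begin with the
earlier work and with the origin of the tools.

\subsection{Isomonodromic deformations and the Painlev\'e property}

An ODE has the {\em Painlev\'e property} if the only singularities of its
solutions that move with the initial data are poles. T.~Miwa \cite{Mi} and
B.~Malgrange \cite{Ma} established it for a wide class of isomonodromy
equations. Equation \eqref{PI21} lies outside this class.

In \cite{DK}, system \eqref{main} is obtained by substituting a Laurent series
into the Lax pair of \PItwo\ and removing the singularity by a chain of
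shearing transformations. The compatibility condition is then verified by
inspection. The branching is shown by a formal series in $(t-b)^{1/3}$,
found recursively; its 9th and 11th coefficients are free, so two resonance
conditions have to be checked. Such series go back to \cite{Sh1}.
K.~Iwaki, S.~Kato and S.~Sakurai \cite{IKS} repeated the reduction in the
Schr\"odinger form, again starting from a Laurent series solution of the
Garnier system, and found a second example. For autonomous quasi-homogeneous
systems, H.~Chiba \cite{Ch} has recently studied the flow of the free
parameters of a Laurent series by means of the Kovalevskaya exponents.

\subsection{Spectral curves and regular initial value problems}

The ingredients of our proof are known. Describing a $2\times2$ matrix by its
spectral curve together with the zeros of an off-diagonal entry is standard in
finite-gap theory \cite{Mu}, and the same zeros serve as coordinates for the
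Garnier systems \cite{Ki}. The passage from the Stokes matrices to a Lax pair
follows \cite{JMU}. Exchanging the dependent and independent variables to get
a regular initial value problem at an algebraic singularity is the method of
\cite{Sh2,FH,Ke}. In the autonomous case, algebraic branching of flows on the
strata of hyperelliptic Jacobians was studied in \cite{AF}.

What we add is that these tools fit together. In the spectral coordinates,
\eqref{PI21} describes one point moving along a slowly varying curve of
genus two. The regular initial value problem, which is usually read off from
a series solution, is then visible at once: one subtracts a single monomial
from each of two coefficients of the curve.

\subsection{Plan of the paper and the main results}

Let $a,\alpha_0,\dots,\alpha_3$ be smooth functions of $t$. We normalize the
deformation parameter by
\begin{equation}\label{norm}
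(30\alpha_3^2-\alpha_2)'=1 .
\end{equation}
In \cite{DK} this normalization is implicit in the form of the exponent
\eqref{theta} below. It cannot be omitted, since a reparametrization of $t$,
even a constant one, preserves isomonodromy. Proposition~\ref{flow} treats
an arbitrary parameter.

The main theorem of \cite{DK} consists of the following two statements.

\begin{thm}\label{thm1}
The Stokes matrices of \eqref{main}, \eqref{norm} are independent of $t$
if and only if there are constants $\alpha_1^0,\alpha_2^0,\alpha_3^0$ such that,
in terms of
\begin{equation}\label{shift}
T=t-\alpha_2^0+30(\alpha_3^0)^2,\qquad
X=a-10\alpha_3^0t+\alpha_1^0-30\alpha_2^0\alpha_3^0,
\end{equation}
the coefficients are
\begin{equation}\label{alphas}
\begin{gathered}
\alpha_3=-\tfrac1{10}X',\qquad
\alpha_2=\tfrac3{10}(X')^2-T,\qquad
\alpha_1=-\tfrac9{10}(X')^3+3TX'+X,\\
\alpha_0=-\tfrac9{20}X'''-\tfrac{54}5(X')^4+18T(X')^2+3XX',
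\end{gathered}
\end{equation}
and $X$, as a function of $T$, solves equation \eqref{PI21}.
\end{thm}

Inserting \eqref{shift} into \eqref{alphas} and \eqref{PI21}, one gets the
formulas of \cite[Proposition~1.1]{DK}. For $\alpha_j^0=0$ we have $T=t$, $X=a$,
which is \cite[Theorem~3.2]{DK}.

\begin{thm}\label{thm2}
For any $b,a_0,a_9,a_{11}\in{\mathbb C}$, equation \eqref{PI21} has a solution
given by a convergent series in $\tau=(t-b)^{1/3}$,
\begin{equation}\label{Puiseux}
a=a_0-\tau-\tfrac67b\tau^5+\tfrac{10}{21}a_0\tau^7-\tfrac32\tau^8
+a_9\tau^9+a_{11}\tau^{11}+\cO(\tau^{12}).
\end{equation}
The Cauchy data $(t,a,a',a'',a''')$ of these solutions cover a nonempty open
subset of ${\mathbb C}^5$. In particular, \eqref{PI21} does not have the
Painlev\'e property.
\end{thm}

In Section~2, we introduce the spectral coordinates and relate the Stokes
matrices to a Lax pair. The only result on irregular singularities that we
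quote is the existence of the canonical solutions, which is needed to define
these matrices. Theorem~\ref{thm1} is proved in Section~3 and
Theorem~\ref{thm2} in Section~4, where the quintic oscillator of
\cite[Theorem~4.1]{DK} also appears as a by-product. Section~5 is not used in
these proofs; it recalls why \eqref{PI21} governs the poles of \PItwo.
The Riemann--Hilbert analysis of a special solution for large $t$, which is a
separate part of \cite{DK}, is not considered here.

\section{The linear system and its Stokes matrices}

\subsection{Spectral coordinates}

Put $q=30\alpha_3$, $p=\frac92a''$, and write
\begin{equation*}
\cA=\frac1{30}\begin{pmatrix}-p&P(\lambda)\\ \lambda-q&p\end{pmatrix},\qquad
P=\lambda^4+q\lambda^3+30(\alpha_2\lambda^2+\alpha_1\lambda+\alpha_0).
\end{equation*}
The spectral curve is $\mu^2=F(\lambda)$, where $F=-900\det\cA$, that is,
\begin{equation}\label{F}
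F=p^2+(\lambda-q)P=\lambda^5-30T\lambda^3+30X\lambda^2+h_1\lambda+h_0 .
\end{equation}
From now on $T,X,h_1,h_0$ are defined by this formula, so that
\begin{equation}\label{TX}
T=30\alpha_3^2-\alpha_2,\qquad X=\alpha_1-30\alpha_2\alpha_3 .
\end{equation}
Giving $\cA$ is the same as giving such a quintic $F$ and a point $(q,p)$
with $p^2=F(q)$. Note that $P(q)=F_\lambda(q)$. Dividing once more by
$\lambda-q$, we get $P=(\lambda-q)G+P(q)$, where
\begin{equation}\label{G}
G=\lambda^3+2q\lambda^2+(3q^2-30T)\lambda+4q^3-60Tq+30X
\end{equation}
is the polynomial part of $F/(\lambda-q)^2$.

\subsection{Canonical solutions}

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$H=\frac1{\sqrt2}(\sigma_3+\sigma_1)$, and
\begin{equation}\label{theta}
\theta=\tfrac1{105}\lambda^{7/2}-\tfrac13T\lambda^{3/2}+X\lambda^{1/2},\qquad
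\theta_\lambda=\tfrac1{30}\sqrt F+\cO(\lambda^{-3/2}).
\end{equation}
The substitution $Z=\lambda^{\frac34\sigma_3}H\tilde Z$ replaces $\cA$ with
$\tilde\cA-\frac3{4\lambda}\sigma_1$, where
$\tilde\cA=\frac1{30}\lambda^{5/2}(\sigma_3+\cO(\lambda^{-1}))$ has the
eigenvalues $\pm\frac1{30}\sqrt F$. In the variable $\lambda^{1/2}$ this is a
system of Poincar\'e rank 7 whose leading eigenvalues are distinct constants.
Since $\tilde\cA$ is diagonalized by a matrix $I+\cO(\lambda^{-1})$ and
$\sigma_1$ is off-diagonal, the formal exponent is $\theta\sigma_3$, with no
logarithmic term.

The classical existence theorem for such systems (see \cite{Si}, \cite{JMU},
\cite[Chapter~1]{FIKN}) says the following. For every $k\in{\mathbb Z}$ there
is a unique solution
\begin{equation}\label{canon}
Z_k=\lambda^{\frac34\sigma_3}HY_k\,e^{\theta\sigma_3},\qquad
Y_k=I+\cO(\lambda^{-1/2}),
\end{equation}
where $\lambda\to\infty$ in any closed subsector of
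\begin{equation*}
\Omega_k=\bigl\{\arg\lambda\in
(-\tfrac{3\pi}7+\tfrac{2\pi}7k,\ \tfrac\pi7+\tfrac{2\pi}7k)\bigr\}.
\end{equation*}
This solution is holomorphic in $(p,\alpha_0,\dots,\alpha_3)$, and the estimate
is locally uniform in these parameters. By the Cauchy inequalities, it can be
differentiated in them.

Each $Z_k$ is entire in $\lambda$, and $\det Z_k=-1$. The {\em Stokes matrices}
are defined by $Z_{k+1}=Z_kS_k$. They have unit diagonal, because
$e^{\theta\sigma_3}S_ke^{-\theta\sigma_3}\to I$ in
$\Omega_k\cap\Omega_{k+1}$. A full turn of $\lambda$ changes the sign of
$\theta$ and multiplies $\lambda^{\frac34\sigma_3}H$ by $-i\sigma_1$ on the
right. Hence, by uniqueness,
\begin{equation}\label{cyclic}
Z_{k+7}=-iZ_k\sigma_1 .
\end{equation}

\subsection{Zero curvature}

\begin{lem}\label{Lax}
The Stokes matrices are independent of $t$ if and only if
\begin{equation}\label{zc}
\cA_t-\cC_\lambda+[\cA,\cC]=0
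\end{equation}
for some traceless matrix $\cC$ that is polynomial in $\lambda$ and whose
entry $\cC_{21}$ does not depend on $\lambda$.
\end{lem}

\begin{proof}
The matrices $C_k=(\partial_tZ_k)Z_k^{-1}$ are entire, traceless and satisfy
\eqref{zc}. By \eqref{canon}, in $\Omega_k$ we have
\begin{equation*}
C_k=\lambda^{\frac34\sigma_3}\,\cO(\lambda^{3/2})\,\lambda^{-\frac34\sigma_3},
\end{equation*}
so $C_k$ grows polynomially and $(C_k)_{21}$ is bounded. If the $S_k$ are
constant, all the $C_k$ coincide, and the Liouville theorem yields $\cC$.

Conversely, given $\cC$, put $D_k=Z_k^{-1}(\partial_tZ_k-\cC Z_k)$. This matrix
is traceless and, by \eqref{zc}, independent of $\lambda$. It is diagonal,
because $e^{\theta\sigma_3}D_ke^{-\theta\sigma_3}$ grows polynomially in
$\Omega_k$, while each of $e^{\pm\theta}$ grows exponentially along some ray of
$\Omega_k$. Differentiating $Z_{k+1}=Z_kS_k$, we find
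\begin{equation*}
S_k'=S_kD_{k+1}-D_kS_k .
\end{equation*}
The diagonal part of this identity gives $D_{k+1}=D_k$, whereas \eqref{cyclic}
gives $D_{k+7}=\sigma_1D_k\sigma_1=-D_k$. Thus $D_k=0$ and $S_k'=0$.
\end{proof}

\section{Motion of the spectral curve and the isomonodromy property}

\subsection{Deformation equations}

In this subsection \eqref{norm} is not assumed.

\begin{prop}\label{flow}
The Stokes matrices of \eqref{main} are independent of $t$ if and only if
\begin{equation}\label{eqflow}
q'=-\tfrac23pT',\qquad p'=-\tfrac13F_\lambda(q)T',\qquad
F_t=-10T'(\lambda-q)G_\lambda .
\end{equation}
In this case
$\cC=-\frac13T'\left(\begin{smallmatrix}0&G\\1&0\end{smallmatrix}\right)$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{Lax}. For
$\cC=\left(\begin{smallmatrix}\gamma&B\\c&-\gamma\end{smallmatrix}\right)$
with $c_\lambda=0$, the entries $21$, $11$ and $12$ of \eqref{zc} read
\begin{align*}
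q'&=2cp+2(\lambda-q)\gamma,\\
p'&=cP-(\lambda-q)B-30\gamma_\lambda,\\
P_t&=30B_\lambda+2pB+2P\gamma .
\end{align*}
The first line means $\gamma=0$ and $q'=2cp$. The second one is then a division
of $cP$ by $\lambda-q$, and it means $B=cG$ and $p'=cP(q)$. With these values,
\eqref{F} gives
\begin{equation*}
F_t=2cp\bigl(P(q)-P\bigr)+(\lambda-q)P_t=(\lambda-q)(P_t-2pB).
\end{equation*}
Hence the third line is equivalent to $F_t=30c(\lambda-q)G_\lambda$.
Comparing the coefficients of $\lambda^3$, we get $c=-\frac13T'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Now $T'=1$. By \eqref{G}, equations \eqref{eqflow} take the form
\begin{subequations}\label{sys}
\begin{gather}
X'=-\tfrac13q,\qquad q'=-\tfrac23p,\qquad
h_1'=10q^2+300T,\label{sysa}\\
h_0'=30q^3-300Tq,\label{sysb}\\
p'=-\tfrac13F_\lambda(q).\label{sysc}
\end{gather}
\end{subequations}
One of them is redundant. Indeed, differentiating the identity $p^2=F(q)$ and
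using \eqref{sysa}, we obtain
\begin{equation}\label{redund}
2p\bigl(p'+\tfrac13F_\lambda(q)\bigr)=h_0'-30q^3+300Tq .
\end{equation}
So \eqref{sysb} follows from the other equations, and so does \eqref{sysc}
wherever $p\neq0$.

The first two equations in \eqref{sysa}, together with \eqref{sysc}, say that
\begin{equation}\label{jets}
q=-3X',\qquad p=\tfrac92X'',\qquad P(q)=F_\lambda(q)=-\tfrac{27}2X''' .
\end{equation}
Since $F_\lambda(q)=5q^4-90Tq^2+60Xq+h_1$, the remaining equation for $h_1$ is
\begin{equation*}
\bigl(-\tfrac{27}2X'''-405(X')^4+810T(X')^2+180XX'\bigr)'=90(X')^2+300T .
\end{equation*}
Divided by $-\frac{27}2$, this is equation \eqref{PI21} for $X(T)$.

It remains to return to the notation of \eqref{main}. The conditions $T'=1$ and
$p=\frac92X''$ mean that $T-t$ is constant and $X-a$ is affine in $t$, which is
\eqref{shift}. The relation $q=-3X'$, the two definitions \eqref{TX} and the
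relation
\begin{equation*}
-\tfrac{27}2X'''=P(q)=2q^4+30(\alpha_2q^2+\alpha_1q+\alpha_0)
\end{equation*}
form a triangular system for $\alpha_3,\alpha_2,\alpha_1,\alpha_0$, and its
solution is \eqref{alphas}. Every step is reversible, so the theorem is
proved.\qed

\section{Branch points of $a(t)$ and the quintic oscillator}

In this section $T=t$ and $X=a$. We let the point $(q,p)$ go to infinity on
the spectral curve.

\subsection{A regular initial value problem}

Put
\begin{equation*}
q=s^{-2},\qquad p=s^{-5}W,\qquad
W^2=1-30ts^4+30as^6+h_1s^8+h_0s^{10},
\end{equation*}
so that $p^2=F(q)$. With $s$ as the independent variable, \eqref{sysa} and
\eqref{sysb} become
\begin{equation*}
\frac{dt}{ds}=\frac{3s^2}W,\quad
\frac{da}{ds}=-\frac1W,\quad
\frac{dh_1}{ds}=\frac{30s^{-2}+900ts^2}W,\quad
\frac{dh_0}{ds}=\frac{90s^{-4}-900t}W .
\end{equation*}
The two singular terms suggest the substitution
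\begin{equation}\label{subst}
h_1=k_1-\frac{30}s,\qquad h_0=k_0-\frac{30}{s^3}.
\end{equation}
It gives
\begin{equation}\label{W}
W^2=1-30ts^4+30as^6-60s^7+k_1s^8+k_0s^{10}.
\end{equation}
Choose the root with $W=1$ at $s=0$. Then $W^{-1}=1+s^4\phi$, where $\phi$ is
holomorphic in $(s,t,a,k_1,k_0)$ near the hyperplane $s=0$, and the system
turns into
\begin{equation}\label{regular}
\begin{aligned}
\frac{dt}{ds}&=\frac{3s^2}W,&\qquad
\frac{dk_1}{ds}&=s^2\Bigl(30\phi+\frac{900t}W\Bigr),\\
\frac{da}{ds}&=-\frac1W,&
\frac{dk_0}{ds}&=90\phi-\frac{900t}W .
\end{aligned}
\end{equation}
The right hand sides are holomorphic at $s=0$.

\subsection{Proof of Theorem~\ref{thm2}}

By the Cauchy theorem, \eqref{regular} has a holomorphic solution with arbitrary
values $(t,a,k_1,k_0)=(b,a_0,\kappa_1,\kappa_0)$ at $s=0$, and
\begin{equation}\label{lead}
t=b+s^3+\cO(s^7),\qquad a=a_0-s+\cO(s^5).
\end{equation}
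For small $s\neq0$ we have $dt/ds\neq0$ and $p\neq0$. By \eqref{redund}, all of
\eqref{sys} holds there, so $a(t)$ solves \eqref{PI21}. By \eqref{lead},
$\tau=(t-b)^{1/3}=s+\cO(s^5)$ is a local coordinate. Therefore $a$ is a
convergent series $a_0-\tau+\cO(\tau^5)$, with a third order branch point at the
arbitrary position $t=b$. This already disproves the Painlev\'e property.

For small $s\neq0$, each of the maps
\begin{equation*}
(s,b,a_0,\kappa_1,\kappa_0)\mapsto(s,t,a,k_1,k_0)\mapsto(t,a,q,p,h_1)
\mapsto(t,a,a',a'',a''')
\end{equation*}
is locally biholomorphic. The first one is the flow of \eqref{regular}. The
second one is inverted using $s=q^{-1/2}$, $F(q)=p^2$ and \eqref{subst}, and the
third one using \eqref{jets}. Thus the Cauchy data cover an open set.

Finally, we identify the coefficients in \eqref{Puiseux}. Since
$k_1=\kappa_1+\cO(s^3)$ and $k_0=\kappa_0+\cO(s)$, formulas \eqref{W} and
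\eqref{lead} give, along the solution,
\begin{equation*}
W^2=1-30bs^4+30a_0s^6-120s^7+\kappa_1s^8+\kappa_0s^{10}+\cO(s^{11}).
\end{equation*}
Hence $W^{-1}=1+\sum_{j\geq1} w_js^j$, where the only $w_j$ with $j\leq10$ that
can be nonzero are
\begin{gather*}
w_4=15b,\qquad w_6=-15a_0,\qquad w_7=60,\\
w_8=\tfrac{675}2b^2-\tfrac12\kappa_1,\qquad
w_{10}=-675a_0b-\tfrac12\kappa_0 .
\end{gather*}
The coefficient of $\tau^n$ in $a$, $n\geq1$, is
\begin{equation*}
a_n=\frac1n\operatorname*{res}_{\tau=0}\frac{da}{\tau^n}
=-\frac1n\operatorname*{res}_{s=0}
\Bigl(1+\sum_j\frac{3w_js^j}{j+3}\Bigr)^{-n/3}\frac{ds}{s^nW}.
\end{equation*}
For $2\leq n\leq11$ it equals $-\frac{2w_{n-1}}{n(n+2)}$, except for the
additional terms $\frac1{49}w_4^2$ when $n=9$ and $\frac2{63}w_4w_6$ when
$n=11$. This is \eqref{Puiseux}, with
\begin{equation}\label{kappa}
\kappa_1=99a_9+\tfrac{10800}{49}b^2,\qquad
\kappa_0=143a_{11}-\tfrac{2300}7a_0b .
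\end{equation}
As $\kappa_1$ and $\kappa_0$ are arbitrary, so are $a_9$ and $a_{11}$.\qed

\subsection{The linear system at the branch point}

The substitution \eqref{subst} also regularizes the linear problem. As in
\cite{Mas,IKS}, we pass to the scalar form. The second component $y$ of a
solution to \eqref{main} satisfies
\begin{equation}\label{scalar}
y_{\lambda\lambda}-\frac{y_\lambda}{\lambda-q}
=\frac1{900}\Bigl(F-\frac{30p}{\lambda-q}\Bigr)y .
\end{equation}

\begin{prop}
Along the solution \eqref{Puiseux}, the coefficients of \eqref{scalar} are
holomorphic at $s=0$. There the equation becomes
$y_{\lambda\lambda}=\frac1{30}U(\lambda)y$ with
\begin{equation*}
U=\tfrac1{30}\lambda^5-b\lambda^3+a_0\lambda^2
+\bigl(\tfrac{360}{49}b^2+\tfrac{33}{10}a_9\bigr)\lambda
-\tfrac{230}{21}a_0b+\tfrac{143}{30}a_{11}.
\end{equation*}
\end{prop}

\begin{proof}
We have $(\lambda-q)^{-1}=\cO(s^2)$ and
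\begin{equation*}
-\frac{30p}{\lambda-q}=\frac{30W}{s^3(1-\lambda s^2)}
=\frac{30}{s^3}+\frac{30\lambda}s+\cO(s).
\end{equation*}
By \eqref{subst}, these poles cancel the poles of $F$. Thus
$30U=\lambda^5-30b\lambda^3+30a_0\lambda^2+\kappa_1\lambda+\kappa_0$,
and it remains to use \eqref{kappa}.
\end{proof}

\begin{rem}
The initial data of \eqref{regular} are therefore just the four free
coefficients of the quintic potential.
\end{rem}

\section{Equation \PItwone\ and the poles of \PItwo}

For completeness, we include the computation that links \eqref{PI21} to the
system formed by \PItwo\ and the KdV equation,
\begin{equation}\label{KdV}
\begin{gathered}
u_{xxxx}+10u_x^2+20uu_{xx}+40(u^3-6tu+6x)=0,\\
u_t+uu_x+\tfrac1{12}u_{xxx}=0 .
\end{gathered}
\end{equation}
The method here is that of \cite[Section~2.2]{DK}.

\begin{prop}
Let $\xi=x-a(t)$ and $w=\sum_{k\geq0}c_k(t)\xi^k$. If $u=-\xi^{-2}+w$ solves
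\eqref{KdV}, then $a(t)$ solves \eqref{PI21}.
\end{prop}

\begin{proof}
The KdV equation reads
\begin{equation*}
\sum_kc_k'\xi^k+\partial_\xi\bigl[(a'-w)\xi^{-2}-a'w+\tfrac12w^2
+\tfrac1{12}w_{\xi\xi}\bigr]=0 .
\end{equation*}
It gives $c_0=a'$, $c_1=0$, $c_3=2a''$ and
\begin{equation*}
c_2'=-2c_5,\qquad c_3'=-6c_6-2c_2^2,\qquad c_6'=-7(5c_9+c_2c_5+c_3c_4).
\end{equation*}
Hence $a''''=\frac12c_3''=105c_9+25c_2c_5+21c_3c_4$. Equation \PItwo\ reads
\begin{multline*}
\sum_kk(k+3)(k-3)(k-6)c_k\xi^{k-4}+10w_\xi^2+20ww_{\xi\xi}+40w^3\\
=120(w^2-2t)\xi^{-2}+240(tw-a-\xi).
\end{multline*}
It gives
\begin{gather*}
c_2=3c_0^2-6t,\qquad c_4=\tfrac{30}7a+\tfrac{120}7tc_0-10c_0^3,\\
c_5=3-\tfrac32c_0c_3,\qquad c_7=\tfrac{12}7(tc_3-c_0),\\
243c_9=-55c_2c_5-45c_3c_4-75c_0c_7-30c_0c_2c_3 .
\end{gather*}
Substituting, we obtain
$a''''=\frac{200}3c_0^2-\frac{200}9t+c_3\bigl(\frac{20}3a+60tc_0-60c_0^3\bigr)$,
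which is \eqref{PI21}.
\end{proof}

\section{Problems and perspectives}

System \eqref{regular} shows where the branching comes from. The isomonodromic
curve passes smoothly through $s=0$, but the time satisfies
$dt=-\frac32\,dq/p$, and this differential has a double zero at the infinite
point of the spectral curve. So $t$ fails to be a local coordinate there.

Our argument is local. It does not show that every movable singularity of
\eqref{PI21} has the form \eqref{Puiseux}, which is part of
\cite[Conjecture~5.1]{DK}. It would be interesting to approach that statement
through the variables $(s,k_1,k_0)$, and to treat the second equation of
\cite{IKS} in the same way.

\begin{thebibliography}{99}

\bibitem{AF}
S.~Abenda and Yu.~Fedorov, On the weak Kowalevski--Painlev\'e property for
hyperelliptically separable systems, {\em Acta Appl. Math.} {\bf 60} (2000),
137--178.

\bibitem{Ch}
H.~Chiba, On the degeneration of Kovalevskaya exponents of Laurent series
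solutions of quasi-homogeneous vector fields, arXiv:2602.00925.

\bibitem{DK}
B.~Dubrovin and A.~Kapaev, On an isomonodromy deformation equation without the
Painlev\'e property, {\em Russ. J. Math. Phys.} {\bf 21} (2014), 9--35;
arXiv:1301.7211.

\bibitem{FH}
G.~Filipuk and R.~G.~Halburd, Movable algebraic singularities of second-order
ordinary differential equations, {\em J. Math. Phys.} {\bf 50} (2009), 023509;
arXiv:0804.2859.

\bibitem{FIKN}
A.~S.~Fokas, A.~R.~Its, A.~A.~Kapaev and V.~Yu.~Novokshenov,
{\em Painlev\'e Transcendents: The Riemann--Hilbert Approach},
Amer. Math. Soc., 2006.

\bibitem{IKS}
K.~Iwaki, S.~Kato and S.~Sakurai, Note on the singularity reduction of
isomonodromy systems associated with Garnier systems, arXiv:2503.22198.

\bibitem{JMU}
M.~Jimbo, T.~Miwa and K.~Ueno, Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients.~I,
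{\em Physica D} {\bf 2} (1981), 306--352.

\bibitem{Ke}
T.~Kecker, Polynomial Hamiltonian systems with movable algebraic singularities,
arXiv:1312.4030.

\bibitem{Ki}
H.~Kimura, The degeneration of the two dimensional Garnier system and the
polynomial Hamiltonian structure, {\em Ann. Mat. Pura Appl.} {\bf 155} (1989),
25--74.

\bibitem{Ma}
B.~Malgrange, Sur les d\'eformations isomonodromiques, I, II, in
{\em Math\'ematique et Physique}, Progr. Math. {\bf 37}, Birkh\"auser, 1983.

\bibitem{Mas}
D.~Masoero, Poles of int\'egrale tritronqu\'ee and anharmonic oscillators.
A WKB approach, arXiv:0909.5537.

\bibitem{Mi}
T.~Miwa, Painlev\'e property of monodromy preserving deformation equations and
the analyticity of $\tau$ functions, {\em Publ. Res. Inst. Math. Sci.}
{\bf 17} (1981), 703--721.

\bibitem{Mu}
D.~Mumford, {\em Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{Sh1}
S.~Shimomura, Pole loci of solutions of a degenerate Garnier system,
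{\em Nonlinearity} {\bf 14} (2001), 193--203.

\bibitem{Sh2}
S.~Shimomura, A class of differential equations of PI-type with the
quasi-Painlev\'e property, {\em Ann. Mat. Pura Appl.} {\bf 186} (2007),
267--280.

\bibitem{Si}
Y.~Sibuya, Simplification of a system of linear ordinary differential equations
about a singular point, {\em Funkcial. Ekvac.} {\bf 4} (1962), 29--56.

\end{thebibliography}

\end{document}
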